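# Correlation Function and Inverse Problems for Stochastic Soliton Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract**

We find the correlation function of a stochastic soliton lattice of arbitrary genus and prove that, in the ergodic case, it determines the lattice. We also prove that every lattice is determined by its one-point distribution on any interval of positive probability.

## 1 Introduction

A finite-gap solution of the KdV equation becomes a stationary random field when its phases are uniformly distributed. El and Krylov [EK] named this field a *stochastic soliton lattice* (SSL). They showed that KdV preserves its law, computed two moments, and wrote the generating function of its one-point distribution as a determinant. They left the correlation function as an open problem.

Later work has concentrated on large genus and on soliton gases [EKMV], [E], [CERT]. Congy and El [CE] recently related the density of states of a semiclassical NLS soliton gas to its one-point distribution. They name the correlation function and the power spectrum as the next problem. At finite genus, the closest work is that of Smirnov [S]. For the Toda chain, he wrote Fourier coefficients as integrals over the Dirichlet divisor, extending the averaging formula of Flaschka, Forest and McLaughlin [FFM].

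We first solve the problem posed in [EK]. Starting from Smirnov's representation, we express every line of the power spectrum through a determinant of order $g-1$ of single integrals (Theorem 1). We then find the asymptotics of the overtones, whose decay rates give the period matrix (Theorem 2).

Our main results go in the opposite direction: each of the two simplest statistics of an SSL determines its whole law. For the correlation function this holds under the natural ergodicity assumption (Theorem 3). For the one-point distribution no assumption is needed, and an arbitrarily short piece of the distribution is enough (Theorem 4). So is an explicit finite number of moments (Theorem 5). We know of no earlier uniqueness theorem of either kind. Theorem 4 has no linear counterpart, since the one-point distribution of $\sum a_j\cos(k_jx+\phi_j)$ does not depend on the $k_j$.

All results hold in every finite genus. We do not take the thermodynamic limit.

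## 2 Basic Preliminaries

Let $g\ge1$, $N=2g+1$, and let $\mathbf r=(r_1<\dots<r_N)$ be the band edges of the operator $-\partial_x^2+u$. Put

$$R(\lambda)=\prod_{i=1}^N(\lambda-r_i),\qquad \Sigma=\sum_{i=1}^N r_i .$$

The gaps are $G_0=(-\infty,r_1]$ and $G_l=[r_{2l},r_{2l+1}]$, $1\le l\le g$.

The curve $\Gamma:\ w^2=-R(\lambda)$ carries the involution $\sigma(\lambda,w)=(\bar\lambda,\bar w)$. Its fixed ovals $a_0,\dots,a_g$ lie over the gaps and divide $\Gamma$ into two halves $\Gamma^\pm$. We identify $\Gamma^+$ with the plane slit along the gaps, with $w>0$ on the upper bank of $G_0$, and orient the ovals as its boundary. (The cycles in [EK] surround the bands. The law of the SSL does not depend on this choice.)

Let $\psi=(\psi_1,\dots,\psi_g)$ be the holomorphic differentials with $\oint_{a_l}\psi_j=2\pi\delta_{jl}$ for $l\ge1$. Then $\oint_{a_0}\psi_j=-2\pi$. For $n\in\mathbb R^g$ we have $n\cdot\psi=p_n(\lambda)\,d\lambda/w$, where $p_n$ is the real polynomial of degree less than $g$ defined by

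$$\int_{G_l}\frac{p_n\,d\lambda}{\sqrt{|R|}}=(-1)^l\pi n_l,\qquad l=1,\dots,g. \tag{1}$$

Let $A(P)=\int_\infty^P\psi$ be the Abel map. Along paths in $\Gamma^+$, the function $n\cdot\operatorname{Im}A$ takes the constant value $-\beta_l$ on $a_l$, where

$$\beta_l=\beta_l(n)=\sum_{j=1}^l(-1)^j\int_{r_{2j-1}}^{r_{2j}}\frac{p_n\,d\lambda}{\sqrt{|R|}}=\tfrac12\,n\cdot Be_l . \tag{2}$$

Here $e_1,\dots,e_g$ is the standard basis, $e_0=0$, and $B$ is real, symmetric and positive definite. The period lattice and the theta function are

$$\Lambda=2\pi\mathbb Z^g+iB\mathbb Z^g,\qquad \theta(z)=\sum_{m\in\mathbb Z^g}e^{-\frac12 m\cdot Bm+im\cdot z}.$$

We recall the standard description of finite-gap solutions of $u_t-6uu_x+u_{xxx}=0$ [IM], [D], [FFM]. They have the form

$$u(x,t)=U(kx+\omega t+\phi),\qquad U=C(\mathbf r)-2\,\partial_k^2\ln\theta, \tag{3}$$

where $\partial_k=k\cdot\nabla$ and $\theta>0$ on $\mathbb R^g$. Up to a fixed sign, $n\cdot k$ is twice the coefficient of $\lambda^{g-1}$ in $p_n$.

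Points $P_l=(\mu_l,w_l)\in a_l$, $1\le l\le g$, parametrize the torus $T^g=\mathbb R^g/2\pi\mathbb Z^g$ by $y=\mathrm{const}+\sum_l\operatorname{Re}A(P_l)$. In these coordinates

$$U(y)=\Sigma-2\sum_{l}\mu_l,\qquad dy=\mathrm{const}\cdot\Delta(\mu)\prod_l\Big|\frac{d\mu_l}{w_l}\Big|,\qquad \Delta(\mu)=\prod_{l<l'}(\mu_{l'}-\mu_l). \tag{4}$$

**Definition 1** [EK]**.** The SSL with spectrum $\mathbf r$ is the field (3) with $\phi$ uniformly distributed on $T^g$.

We write $\mathbb P_{\mathbf r}$ for the distribution of $u(0,0)$. The correlation function is

$$K(x,t)=\langle u(x,t)\,u(0,0)\rangle-\langle u\rangle^2 .$$

## 3 Correlation Function for SSL

Write $U(y)=\sum c_ne^{in\cdot y}$. The $c_n$ are real because $U$ is real and even. They decay exponentially because $U$ is analytic. By Parseval's identity,

$$K(x,t)=\sum_{n\in\mathbb Z^g\setminus 0}c_n^2\,\cos\big(n\cdot(kx+\omega t)\big). \tag{5}$$

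Introduce the single integrals

$$J_l^q(n)=\frac1\pi\int_{G_l}\frac{\lambda^q\cos\varphi_l(\lambda)}{\sqrt{|R(\lambda)|}}\,d\lambda,\qquad \varphi_l(\lambda)=\int_\lambda^{r_{2l+1}}\frac{p_n(\tau)\,d\tau}{\sqrt{|R(\tau)|}} .$$

Let $D=\det[J_l^q(0)]$, with $1\le l\le g$ and $0\le q\le g-1$. For $0\le i<j\le g$ let

$$D_{ij}(n)=\det\big[J_l^q(n)\big],\qquad l\in\{0,\dots,g\}\setminus\{i,j\},\quad 0\le q\le g-2 .$$

For $g=1$ the empty determinant equals $1$.

**Theorem 1.** *Let $n\in\mathbb Z^g\setminus0$. For every pair $i<j$ with $\beta_i(n)\ne\beta_j(n)$,*

$$|c_n|=\frac{2\,|n\cdot k|}{D}\,\left|\frac{D_{ij}(n)}{\sinh(\beta_j(n)-\beta_i(n))}\right| . \tag{6}$$

*Such a pair always exists, so (5) and (6) give the correlation function of every SSL.*

**Proof.** Since $\beta_0=0$ and $Bn\neq0$, the $\beta_l$ are not all equal. On the ovals put $\chi=\exp(-i\,n\cdot\operatorname{Re}A)$ and

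$$H_l^q=\frac1{2\pi}\oint_{a_l}\chi\,\frac{\lambda^q\,d\lambda}{w}.$$

On the two halves of $a_l$ we have $\chi=\chi(r_{2l+1})e^{\pm i\varphi_l}$. Hence $H_l^q=\epsilon_lJ_l^q(n)$, where $|\epsilon_l|=1$ and $\epsilon_l$ does not depend on $q$.

The product $\Delta(\mu)\sum\mu_l$ is the determinant of $[\mu_l^q]$ with $q=0,\dots,g-2,g$. The constant $\Sigma$ does not contribute to $c_n$. Using (4) and integrating row by row, as in [S], we get

$$|c_n|=\frac2D\,\Big|\det\big[H_l^q\big]_{1\le l\le g;\ q=0,\dots,g-2,\,g}\Big| . \tag{7}$$

The function $E=\exp(-i\,n\cdot A)$ is single-valued on $\Gamma$ cut along $a_1,\dots,a_g$. Its boundary values on $a_l$ from $\Gamma^\pm$ are $\chi e^{\mp\beta_l}$. In the coordinate $\zeta=(-\lambda)^{-1/2}$ at infinity,

$$E=1\pm i(n\cdot k)\zeta+O(\zeta^2),\qquad \frac{\lambda^gd\lambda}{w}=\pm2\zeta^{-2}\big(1+O(\zeta^2)\big)d\zeta .$$

The residue theorem for $E\lambda^qd\lambda/w$ therefore gives

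$$\sum_{l=1}^g H_l^q\sinh\beta_l=0\quad(q\le g-2),\qquad \Big|\sum_{l=1}^g H_l^g\sinh\beta_l\Big|=|n\cdot k| .$$

Replace row $j$ in (7) by the combination of rows with coefficients $\sinh\beta_l$, and expand along that row. This gives (6) for $i=0$.

For the other pairs, apply Cauchy's theorem in $\Gamma^+$ and in $\Gamma^-$ separately:

$$\sum_{l=0}^ge^{\mp\beta_l}H_l^q=0,\qquad q\le g-2 .$$

So the columns of the $(g+1)\times(g-1)$ matrix $[H_l^q]$ are annihilated by the two independent vectors $(e^{\mp\beta_l})_l$. Up to sign, its maximal minors are then proportional to the complementary minors of these two vectors, which are $2\sinh(\beta_j-\beta_i)$. Hence the right side of (6) does not depend on the pair. ∎

**Remark.** For $g=1$ we have $D=2/|k|$. Formula (6) becomes the classical expression $|c_n|=k^2n/\sinh(nB/2)$ for a cnoidal wave. For $g=2$ each $D_{ij}$ is a single integral.

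Now fix $0\le i<j\le g$ and put $\alpha=e_j-e_i$. The differential $\alpha\cdot\psi$ has zero period on each $a_l$ with $l\ne i,j$. So $p_\alpha$ changes sign inside each of these $g-1$ gaps. It follows that $p_\alpha$ has degree exactly $g-1$, with one simple zero $\lambda_l$ in each of these gaps, and that $\alpha\cdot k\neq0$. Put $\delta_l=|\varphi_l(\lambda_l)|$, computed for $n=\alpha$.

**Theorem 2.** *As $m\to+\infty$,*

$$|c_{m\alpha}|=\frac{4m|\alpha\cdot k|}{D}\Big(\frac4{\pi m|\alpha\cdot k|}\Big)^{\frac{g-1}2}e^{-\frac m2\alpha\cdot B\alpha}\left[\prod_{l\ne i,j}\frac{|\cos(m\delta_l-\pi/4)|}{|R(\lambda_l)|^{1/4}}+O(m^{-1})\right].$$

*In particular,*

$$\alpha\cdot B\alpha=-\limsup_{m\to\infty}\frac1m\ln c_{m\alpha}^2 . \tag{8}$$

**Proof.** On $a_l$, $l\ne i,j$, the phase belonging to $\alpha$ is smooth and single-valued. It has exactly two critical points, both over $\lambda_l$, with critical values $\pm\delta_l$. In the parameter $\int d\lambda/w$, its second derivative at these points has modulus $|p_\alpha'(\lambda_l)|\,|R(\lambda_l)|^{1/2}$. Stationary phase gives

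$$J_l^q(m\alpha)=\Big(\frac{2}{\pi m\,|p'_\alpha(\lambda_l)|\,|R(\lambda_l)|^{1/2}}\Big)^{1/2}\lambda_l^q\cos\Big(m\delta_l-\frac\pi4\Big)+O(m^{-3/2}).$$

The determinant of $[\lambda_l^q]$ is a Vandermonde determinant $\Delta_\alpha$, and

$$\prod_l|p_\alpha'(\lambda_l)|=\big(|\alpha\cdot k|/2\big)^{g-1}\Delta_\alpha^2 .$$

So $\Delta_\alpha$ cancels in $D_{ij}(m\alpha)$. Since $\beta_j-\beta_i=\frac m2\alpha\cdot B\alpha$, formula (6) gives the asymptotics.

By Dirichlet's approximation theorem, there are arbitrarily large $m$ for which all $m\delta_l$ are close to $2\pi\mathbb Z$. Along these $m$ the product of cosines stays away from zero, which gives (8). ∎

## 4 Recovery of SSL from the Correlation Function

The numbers (8) determine $B$. However, $K$ does not tell us which of its spectral lines belong to the vectors $e_j-e_i$. The next theorem needs no such labelling.

**Definition 2.** An SSL is *ergodic* if $(n\cdot k,\,n\cdot\omega)\ne(0,0)$ for all $n\in\mathbb Z^g\setminus0$. It is *spatially ergodic* if $n\cdot k\ne0$ for all such $n$.

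Spatial ergodicity is the standing assumption of [EK].

**Theorem 3.** *Consider two SSL with spectra $\mathbf r,\mathbf r'$ of arbitrary genera and with correlation functions $K,K'$.*

*(a) If both are ergodic and $K=K'$, then $\mathbf r=\mathbf r'$.*

*(b) If both are spatially ergodic and $K(x,0)=K'(x,0)$ for all $x$, then the spectra differ by a shift.*

The shift in (b) cannot be removed, since adding a constant to $u$ does not change $K(x,0)$.

Let $\Theta=\{\theta=0\}\subset\mathbb C^g$. We use the following classical facts [GH].

* The function $\theta$ vanishes simply on $\Theta$, and the group of translations preserving $\Theta$ is $\Lambda$.
* The set $\Theta$ consists of the points $z\equiv z_0+A(\mathcal P)\pmod\Lambda$, where $\mathcal P$ is an effective divisor of degree $g-1$. Here $2z_0\in\Lambda$, because $(2g-2)\infty$ is a canonical divisor.
* The annihilator of the image of the differential of the Abel map at $\mathcal P$ consists of the holomorphic differentials that vanish on $\mathcal P$, with multiplicities.

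For $g\ge2$ the hypersurface $\Theta$ is irreducible, being the image of the connected manifold $\tilde\Gamma^{g-1}$, where $\tilde\Gamma$ is the universal cover. Since $\Theta$ is not invariant along $k$, we have $\partial_k\theta\ne0$ on a dense subset of $\Theta$. Hence the polar set of $U$ is exactly $\Theta$.

Let $\Omega$ be the connected component of the origin in the open set

$$\{v\in\mathbb R^g:\ \theta(y+iv)\ne0\ \text{ for all }y\in\mathbb R^g\}.$$

This is a component of the complement of an amoeba; for the relation of such components to Laurent series see [GKZ], [PPT]. We have

$$\Omega=\operatorname{int}\Big\{v:\ \sum_{n\neq0}|c_n|e^{-n\cdot v}<\infty\Big\}. \tag{9}$$

Indeed, $U$ is holomorphic in $\mathbb R^g+i\Omega$, so its Fourier series converges absolutely there. Conversely, the right side of (9) is convex and contains the origin, and $U$ has no poles in the tube over it. In particular, $\Omega$ is convex and $\Omega\ne\mathbb R^g$.

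Thus the power spectrum gives the imaginary parts of some zeros of $\theta$. The following lemma supplies their real parts.

**Lemma 1.** *Let $g\ge2$, and let $\Omega$ have a unique supporting hyperplane at $v\in\partial\Omega$. If $y\in\mathbb R^g$ and $\theta(y+iv)=0$, then $y\in\pi\mathbb Z^g$.*

**Proof.** Let $\nu$ be the outer normal at $v$. Write $z=y+iv\equiv z_0+A(\mathcal P)$.

We first show that $\nu\cdot\psi$ vanishes on $\mathcal P$. A holomorphic deformation of $\mathcal P$ gives a curve $z(\varepsilon)\in\Theta$ with $z(0)=z$, and $\operatorname{Im}z(\varepsilon)\notin\Omega$. The tangent cone of $\Omega$ at $v$ is a half-space. Hence $\nu\cdot\operatorname{Im}(\varepsilon z'(0))\ge0$ for every complex $\varepsilon$, and so $\nu\cdot z'(0)=0$. The third fact above now gives the claim. This argument applies to every divisor that represents a point of $\Theta$ with imaginary part $v$.

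Next, $\mathcal P$ and $\sigma\mathcal P$ have no common point. Otherwise $\mathcal P$ contains either a point $Q$ of an oval or a pair $Q+\sigma Q$. In the first case, move $Q$ along its oval. In the second, move $Q$ freely and keep the pair conjugate. The differentials $\psi_j$ are real, so neither motion changes $\operatorname{Im}z$. By the first step, $\nu\cdot\psi$ vanishes at every position of $Q$. This is impossible, since $\nu\ne0$.

The real differential $\nu\cdot\psi$ vanishes on $\sigma\mathcal P$ as well as on $\mathcal P$. Comparing degrees, its divisor equals $\mathcal P+\sigma\mathcal P$. Therefore

$$2y=z+\bar z\equiv z_0+\bar z_0+A(\mathcal P+\sigma\mathcal P)\equiv0\pmod\Lambda .$$

Finally, $\Lambda\cap\mathbb R^g=2\pi\mathbb Z^g$. ∎

**Proof of Theorem 3.** Primes refer to the second lattice.

*Step 1.* The indices $n\neq 0$ with $c_n\ne0$ generate $\mathbb Z^g$. Otherwise $U$, and with it $\Theta$, would have a real period outside $2\pi\mathbb Z^g$.

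By ergodicity, distinct $n$ give distinct frequencies in (5). So $K$ determines the group of frequencies, which is free of rank $g$, and the weight $c_n^2$ of each nonzero frequency. Hence $g=g'$. After a change of variables from $GL_g(\mathbb Z)$ in $\theta'$, we have

$$k'=k,\qquad |c_n'|=|c_n|\quad(n\ne0),$$

and in case (a) also $\omega'=\omega$. This change does not affect Lemma 1. By (9), $\Omega'=\Omega$.

*Step 2.* We claim that $\Theta'=\Theta+y_0$ for some real $y_0$. For $g=1$ this holds because $\Omega=(-B/2,B/2)$, so $B'=B$.

Let $g\ge2$. Over every point of $\partial\Omega$ there is a zero of $\theta$ and a zero of $\theta'$. Almost every point of $\partial\Omega$ has a unique supporting hyperplane. By Lemma 1, there are $e,e'\in\{0,1\}^g$ such that

$$\theta(\pi e+iv)=\theta'(\pi e'+iv)=0$$

on a set of $v$ of positive $(g-1)$-dimensional measure.

Suppose that the irreducible hypersurfaces $\Theta-\pi e$ and $\Theta'-\pi e'$ were different. Their intersection would have complex dimension at most $g-2$. It would then meet $i\mathbb R^g$ in a real-analytic set of dimension at most $g-2$, a contradiction. This proves the claim.

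*Step 3.* The sets $\Theta$ and $\Theta'$ are preserved by the same translations, so $\Lambda'=\Lambda$. The quotient $\theta'(z+y_0)/\theta(z)$ is entire and has no zeros. Hence $U'(z+y_0)-U(z)$ is entire and $\Lambda$-periodic, and so equals a constant $c$.

The potentials of the second lattice are thus those of the first plus $c$, which proves (b). In case (a), both $u$ and $u+c$ solve KdV. This forces $cu_x\equiv0$, so $c=0$. ∎

**Remark.** In the spatially ergodic case, $K(x,0)$ is the autocorrelation of each single realization. So two finite-gap potentials, each with rationally independent wave numbers, are isospectral up to a shift *if and only if* their Bohr–Fourier coefficients at nonzero frequencies have the same moduli. We do not know whether (b) remains true for commensurate wave numbers.

## 5 Differential Equation for the One-Point Generating Function

From now on no ergodicity is assumed. Put $f_l(s)=\int_{G_l}e^{s\lambda}|R|^{-1/2}d\lambda$. For a $g$-element set $I\subset\{0,\dots,N-1\}$ let

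$$Y_I(s)=e^{-s\Sigma/2}\det\big[f_l^{(q)}(s)\big]_{1\le l\le g,\ q\in I}.$$

Expanding the determinant gives

$$Y_I(s)=\int_{G_1\times\dots\times G_g}e^{s(\sum\mu_l-\Sigma/2)}\det[\mu_l^q]_{q\in I}\prod_l\frac{d\mu_l}{\sqrt{|R(\mu_l)|}} . \tag{10}$$

By (4), the generating function

$$\Phi(s)=\langle e^{-su/2}\rangle$$

is a constant multiple of $Y_{\{0,\dots,g-1\}}$. This is the determinant formula of [EK], written as a Wronskian.

Integrating $d\big(e^{s\lambda}\sqrt{|R|}\big)$ shows that the $f_l$ solve Laplace's equation

$$s\,R(\partial_s)f+\tfrac12R'(\partial_s)f=0 . \tag{11}$$

Let $V$ be its solution space for $\operatorname{Re}s>0$. A basis of $V$ is given by the integrals of $e^{s\lambda}|R|^{-1/2}$ over the $N$ intervals $(-\infty,r_1),(r_1,r_2),\dots,(r_{N-1},r_N)$.

The companion system of (11) has the form $sF'=(C_0+sC_1)F$ with constant matrices. Here $C_0$ has rank one and trace $-N/2$. Taking the $g$-th exterior power, we see that $Y=(Y_I)$ satisfies

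$$sY'=(M_0+sM_1)Y,\qquad \operatorname{spec}M_0\subset\{0,-N/2\}, \tag{12}$$

with constant matrices $M_0,M_1$.

We use basic differential Galois theory [PS]. We also use the following theorem of Kazhdan–Margulis, Gabber and Beukers–Heckman ([Ka, Theorem 1.4], [BH, Proposition 6.4]):

*A semisimple Lie subalgebra of $\mathfrak{gl}(V)$ that acts irreducibly and is normalized by a reflection is $\mathfrak{sl}(V)$, $\mathfrak{so}(V)$, or, in even dimension, $\mathfrak{sp}(V)$.*

**Lemma 2.** *For every $\mathbf r$, the system (12) is irreducible over $\mathbb C(s)$.*

**Proof.** Let $\mathcal G\subset GL(V)$ be the Galois group of (11). We first show that $V$ is irreducible.

Otherwise some $f\in V\setminus0$ satisfies a nontrivial equation $\sum_{q<N}b_q(s)f^{(q)}=0$ with polynomial coefficients. Write $f=\int e^{s\lambda}h(\lambda)\,d\lambda$, where $h$ is a constant multiple of $|R|^{-1/2}$ on each of the $N$ intervals. Then

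$$\sum_{q<N}b_q(-\partial_\lambda)(\lambda^qh)=0 .$$

So $R^{-1/2}$ satisfies a nontrivial linear differential equation whose coefficients are polynomials of degree less than $N$. The leading coefficient must vanish at all $N$ branch points of $R^{-1/2}$, which is impossible.

Let $\rho\in\mathcal G$ be the monodromy around $s=0$. It fixes the $N-1$ entire solutions that come from the bounded intervals. The Wronskian of (11) is a multiple of $s^{-N/2}e^{\Sigma s}$, so $\det\rho=-1$. Hence $\rho$ is a reflection of order two.

Let $\mathcal G^0$ be the identity component of $\mathcal G$. Its fixed field consists of algebraic functions branched only at $0$ and $\infty$. Any such function fixed by $\rho$ is rational. So $\rho$ generates $\mathcal G/\mathcal G^0$, and this quotient has order at most two.

If $V$ were reducible under $\mathcal G^0$, Clifford's theorem would split it into two subspaces of equal dimension. Since $N$ is odd, $\mathcal G^0$ acts irreducibly. Its derived Lie algebra is therefore semisimple, irreducible and normalized by $\rho$. By the theorem quoted above, it is $\mathfrak{sl}_{2g+1}$ or $\mathfrak{so}_{2g+1}$.

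Both algebras act irreducibly on $\bigwedge^gV$ [FH, §§15.2, 19.4]. System (12) is the $g$-th exterior power of (11) twisted by $e^{-s\Sigma/2}$, so it is irreducible. ∎

Let $\mathcal D=\mathbb C(s)[\partial_s]$. By Lemma 2, the $\mathbb C(s)$-span of the $Y_I$ is a simple $\mathcal D$-module $\mathcal M_{\mathbf r}$ of dimension $\binom Ng$. In particular,

$$\mathcal M_{\mathbf r}=\mathcal D\Phi .$$

**Lemma 3.** *The modules $\mathcal M_{\mathbf r}$ of different spectra are not isomorphic.*

**Proof.** The dimension $\binom{2g+1}{g}$ determines $g$. At infinity, (11) has the formal solutions $e^{r_is}s^{-1/2}(1+O(1/s))$. So (12) has a formal basis of solutions of the form

$$e^{(r_S-\Sigma/2)s}\,s^{-g/2}\cdot(\text{power series in }1/s),\qquad r_S=\sum_{i\in S}r_i, \tag{13}$$

where $S$ runs over the $g$-element subsets of $\{1,\dots,N\}$.

The multiset of exponents $r_S-\Sigma/2$ is an invariant of the module. Its mean is $-\Sigma/(2N)$. So the module determines $\Sigma$, and hence the multiset $\{r_S\}$.

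It remains to recover $2g+1$ numbers from their $g$-fold sums. We use the power-sum method of Selfridge and Straus [SS]. Put

$$\pi_m=\sum_i r_i^m,\qquad \kappa_m(x)=(x\partial_x)^m\ln(1+x).$$

Writing $[x^g]$ for the coefficient of $x^g$, we have

$$\sum_Se^{tr_S}=[x^g]\prod_i(1+xe^{tr_i})=[x^g]\,(1+x)^N\exp\sum_{m\ge1}\frac{\pi_m\kappa_m(x)\,t^m}{m!}.$$

Therefore $\sum_Sr_S^m$ equals $F_m\pi_m$ plus a polynomial in $\pi_1,\dots,\pi_{m-1}$, where

$$F_m=[x^g]\,(1+x)^N\kappa_m(x).$$

It suffices to show that $F_m\ne0$ for $1\le m\le N$. Clearly $F_1=\binom{N-1}{g-1}\ne0$.

For $2\le m\le N$, the function $(1+x)^N\kappa_m$ is a polynomial. On the circle $x=e^{2i\vartheta}$ we have

$$\kappa_1=\tfrac12(1+i\tan\vartheta),\qquad x^{-g}(1+x)^N=e^{i\vartheta}(2\cos\vartheta)^N .$$

So $F_m$ is a nonzero multiple of

$$\int_{-\pi/2}^{\pi/2}e^{i\vartheta}\cos^N\!\vartheta\;\frac{d^{m-1}\tan\vartheta}{d\vartheta^{m-1}}\,d\vartheta .$$

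The derivative of the tangent has parity $(-1)^m$ and is positive on $(0,\pi/2)$. Thus $e^{i\vartheta}$ may be replaced by $\cos\vartheta$ for even $m$ and by $i\sin\vartheta$ for odd $m$. In both cases the integral is nonzero. We recover $\pi_1,\dots,\pi_N$ in turn, and they determine $\mathbf r$. ∎

## 6 Recovery of SSL from the One-Point Distribution

### 6.1 Local data

**Theorem 4.** *Let $\mathbf r^1,\dots,\mathbf r^m$ be distinct spectra of arbitrary positive genera, and let $\mathcal O$ be an open interval. If*

$$\sum_i\gamma_i\,\mathbb P_{\mathbf r^i}=0\quad\text{on }\mathcal O,$$

*then $\gamma_i\,\mathbb P_{\mathbf r^i}(\mathcal O)=0$ for every $i$.*

*In particular, if the one-point distributions of two SSL are proportional and nonzero on some open interval, then the two SSL coincide.*

**Proof.** We work with the variable $\xi=-u/2$ and keep the name $\mathcal O$ for the corresponding interval. Suppose $\gamma_1\ne0$. Let $\Phi_i$ be the generating functions, and let $Y$ be the vector (10) for $\mathbf r^1$. By (10), $Y=\int e^{s\xi}\eta(d\xi)$ for a compactly supported vector measure $\eta$. We show that $\eta=0$ on $\mathcal O$.

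By Lemmas 2 and 3, the modules $\mathcal D\Phi_i$ are simple and pairwise non-isomorphic. Hence $(\Phi_1,\dots,\Phi_m)$ generates their direct sum. So there are operators $Q_I\in\mathcal D$ with

$$Q_I\Phi_1=Y_I,\qquad Q_I\Phi_i=0\quad(i>1).$$

If $b(s)$ is a common denominator of their coefficients, then

$$\gamma_1\,b\,Y_I=(bQ_I)\sum_i\gamma_i\Phi_i .$$

Under the inverse Laplace transform, $bQ_I$ becomes a differential operator in $\xi$ with polynomial coefficients. Such an operator is local. It follows that $b(-\partial_\xi)\eta=0$ on $\mathcal O$, so $\eta$ is an exponential polynomial there.

On the other hand, (12) transforms into

$$\frac{d}{d\xi}\big[(\xi-M_1)\eta\big]=-M_0\eta .$$

On $\mathcal O$, each exponential component $e^{a\xi}(\eta_d\xi^d+\cdots)$ of $\eta$, with $\eta_d\ne0$, must satisfy this equation separately.

* If $a\ne0$, the coefficient of $\xi^{d+1}$ gives $a\eta_d=0$, which is impossible.
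* If $a=0$, the coefficient of $\xi^d$ gives $M_0\eta_d=-(d+1)\eta_d$. This is also impossible, because neither $0$ nor $-N/2$ is a negative integer.

Hence $\eta=0$ on $\mathcal O$. One component of $\eta$ is a nonzero multiple of the distribution of $\xi$ in the first lattice, so that distribution vanishes on $\mathcal O$. ∎

**Remark.** The interval may lie arbitrarily close to an end of the support. The statistics of the most extreme values of an SSL therefore determine all its band edges. The theorem also shows that the one-point distribution of a finite mixture of SSL determines its components and their weights.

### 6.2 Finitely many moments

**Theorem 5.** *Two different SSL of genera between $1$ and $g$ differ in some moment $\langle u^m\rangle$ with $m<2\cdot16^g$.*

**Proof.** By Lemma 3, the difference $\Psi$ of the two generating functions is not identically zero. Let $m$ be its order of vanishing at $s=0$. The $m$-th moments then differ.

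Let $L$ be the least common left multiple of the minimal operators of the two generating functions. Its order $d$ satisfies

$$d\le2\binom{2g+1}g\le2\cdot4^g .$$

Its solutions are linear combinations of Wronskians of solutions of (11), multiplied by $e^{-s\Sigma/2}$, for the two spectra.

For a spectrum of genus $g_1$, the solutions of (11) are spanned by entire functions and one function $s^{g_1-1/2}h(s)$ with $h$ entire. This follows from the indicial equation at $s=0$. The Wronskians involve at most $g_1-1$ derivatives. So every solution of $L$ is holomorphic on the universal cover of $\mathbb C\setminus0$, and expands at $0$ in nonnegative powers of $s^{1/2}$.

Let $W$ be the Wronskian of a basis of solutions of $L$ that contains $\Psi$. The function $W'/W$ is rational. Its residue at $0$ is the order of $W$ there, which is at least $m-\binom d2$. Its residues at the other finite poles are positive integers.

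By (13), $L$ has a formal basis at infinity whose members, together with all their derivatives, have the form $e^{as}O(s^{-1/2})$. Hence

$$W'/W=c-\varkappa/s+O(s^{-2})\qquad\text{with }\varkappa>0 .$$

The finite residues sum to $-\varkappa<0$. Therefore $m<\binom d2<2\cdot16^g$. ∎

We do not expect this bound to be sharp.
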